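\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}[lem]{Problem}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mz}{\mathbb{Z}}

\begin{document}

\title{Short proofs for regular $3$-polytopes of order $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give short proofs of two theorems of Hou, Feng and Leemans. The first provides a regular $3$-polytope of order $2^n$ and Schl\"afli type $\{2^s,2^t\}$ whenever $s,t\geq 2$ and $n\geq s+t+1$. The second determines, for $n\geq 10$, all such polytopes of types $\{4,2^{n-3}\}$, $\{4,2^{n-4}\}$ and $\{4,2^{n-5}\}$. The proofs rest on basic facts about $2$-groups, and need neither a computer nor explicit permutation representations.

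\bigskip
\noindent{\bf Keywords:} Regular polytope, string C-group, $2$-group.
\end{abstract}

\section{Introduction}

Abstract regular polytopes are often studied by choosing a class of groups and asking which polytopes have their automorphism group in that class. A regular polytope can be recovered from this group and its distinguished generators, which together form a string C-group, so the question belongs to group theory. For $2$-groups it is part of a problem of Schulte and Weiss~\cite{SW}.

\begin{prob}
Which groups of order $2^n$ occur as automorphism groups of regular polytopes?
\end{prob}

By a result of Conder~\cite{Conder}, a string C-group of type $\{p,q\}$ has order at least $2pq$. It is called \emph{tight} when equality holds. Order $2^n$ and type $\{2^s,2^t\}$ therefore require $n\geq s+t+1$, and Hou, Feng and Leemans~\cite[Theorem 1.2]{HFL} proved the converse. They assume $n\geq 10$, which will not be needed here.

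\begin{theorem}\label{exist}
Let $s,t\geq 2$ and $n\geq s+t+1$ be integers. Then some string C-group of type $\{2^s,2^t\}$ has order $2^n$.
\end{theorem}

The same authors extended this to higher ranks in~\cite{HFL2}, starting from the rank $3$ case. For more recent work on polytopes of $2$-power order, see~\cite{CFHS,HS}.

The second theorem of~\cite{HFL} concerns eight groups. Write $C(m)$ for the list of relators $\rho_0^2$, $\rho_1^2$, $\rho_2^2$, $(\rho_0\rho_2)^2$, $(\rho_0\rho_1)^4$, $(\rho_1\rho_2)^{2^m}$, and put
{\small
\begin{align*}
G_1&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-3),\ [(\rho_0\rho_1)^2,\rho_2]},\\
G_2&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-3),\ [(\rho_0\rho_1)^2,\rho_2](\rho_1\rho_2)^{2^{n-4}}},\\
G_3&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-4),\ [(\rho_0\rho_1)^2,(\rho_1\rho_2)^2]},\\
G_4&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-4),\ [(\rho_0\rho_1)^2,(\rho_1\rho_2)^2](\rho_1\rho_2)^{2^{n-5}}},\\
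G_5&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-5),\ [\rho_0,(\rho_1\rho_2)^2]^2,\ [\rho_0,(\rho_1\rho_2)^4]},\\
G_6&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-5),\ [\rho_0,(\rho_1\rho_2)^2]^2(\rho_1\rho_2)^{2^{n-6}},\ [\rho_0,(\rho_1\rho_2)^4]},\\
G_7&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-5),\ [\rho_0,(\rho_1\rho_2)^2]^2,\ [\rho_0,(\rho_1\rho_2)^4](\rho_1\rho_2)^{2^{n-6}}},\\
G_8&=\gen{\rho_0,\rho_1,\rho_2\mid C(n-5),\ [\rho_0,(\rho_1\rho_2)^2]^2(\rho_1\rho_2)^{2^{n-6}},\ [\rho_0,(\rho_1\rho_2)^4](\rho_1\rho_2)^{2^{n-6}}}.
\end{align*}}%
As usual for string C-groups, the isomorphisms in the next statement send each $\rho_i$ to $\rho_i$.

\begin{theorem}[{\cite[Theorem 1.3]{HFL}}]\label{main}
Suppose that $n\geq 10$. Up to isomorphism, the string C-groups of order $2^n$ and
\begin{enumerate}
\item[(1)] type $\{4,2^{n-3}\}$ are exactly $G_1$ and $G_2$;
\item[(2)] type $\{4,2^{n-4}\}$ are exactly $G_3$ and $G_4$;
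\item[(3)] type $\{4,2^{n-5}\}$ are exactly $G_5$, $G_6$, $G_7$ and $G_8$.
\end{enumerate}
\end{theorem}

Part (1) was obtained earlier by Cunningham and Pellicer~\cite{CP} and by Loyola~\cite{Loyola}. For parts (2) and (3), the only proof we know of is the one in~\cite{HFL}. There, each of $G_2,G_4,G_6,G_7,G_8$ receives its own permutation representation, verified by multiplying out cycles. The lists are shown to be complete by induction on $n$, with the case $n=10$ left to {\sc Magma}. Theorem~\ref{exist} is proved there by calculating the orders of two families of finitely presented groups, one for each parity of $n-s-t$.

We prove Theorem~\ref{exist} by covering a tight group with a large $2$-group of the same type and choosing a quotient in between. No exact order has to be calculated. For Theorem~\ref{main}, one semidirect product construction gives all eight groups. To see that there are no others, we show that in a certain subgroup of index $4$, two involutions lying in the same coset of $\gen{\rho_1\rho_2}$ agree modulo a central subgroup of order $2$. There are at most eight cosets, and counting them yields the relations.

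Several ingredients come from earlier work. The tight group in Section~\ref{secexist} is Conder's~\cite{Conder}, written as a flat amalgamation of two polygons~\cite[Section 4F]{ARP}; flat amalgamation is applied to $2$-groups in~\cite{CFHS}. The large cover is a mix in the sense of~\cite[Section 7A]{ARP}. The use of toroidal maps of type $\{4,4\}$, and of a normal subgroup inside $\gen{\rho_1\rho_2}$, is taken from~\cite{HFL}. Working with the normal closure of $\rho_0$ is standard~\cite[Section 4E]{ARP}, and the subgroup of index $4$ also appears in~\cite{HS}.

\section{Background results}

\subsection{String C-groups}

Only rank $3$ is needed. An \emph{sggi} is a group $G$ with an ordered generating triple of distinct involutions $\rho_0,\rho_1,\rho_2$ such that $\rho_0\rho_2=\rho_2\rho_0$. Its \emph{type} is $\{p,q\}$, where $p$ and $q$ are the orders of $\rho_0\rho_1$ and $\rho_1\rho_2$. It is a \emph{string C-group} if
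\[
\gen{\rho_i: i\in I}\cap\gen{\rho_i: i\in J}=\gen{\rho_i: i\in I\cap J}\qquad\text{for all } I,J\subseteq\{0,1,2\}.
\]
We use two standard tests for this property.

\begin{prop}[{\cite[2E16 and 2E17]{ARP}}]\label{test}
An sggi $G$ is a string C-group if either
\begin{enumerate}
\item[(1)] $\gen{\rho_0,\rho_1}\cap\gen{\rho_1,\rho_2}=\gen{\rho_1}$; or
\item[(2)] there is a homomorphism from $G$ onto a string C-group which preserves the generating triple and is injective on $\gen{\rho_0,\rho_1}$.
\end{enumerate}
\end{prop}

\subsection{Group theory}

Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $\Phi(G)$ is the Frattini subgroup of $G$. The first statement below holds because the chief factors of a finite $2$-group have order $2$. The second is the Burnside Basis Theorem~\cite[Theorem 1.12]{Berkovich}.

\begin{prop}\label{basic}
Let $G$ be a finite $2$-group.
\begin{enumerate}
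\item[(1)] If $K\unlhd G$ and $|G:K|\leq 2^n\leq |G|$, then $K$ contains a subgroup $N\unlhd G$ with $|G:N|=2^n$.
\item[(2)] If $G$ has a minimal generating set of size $d$, then $G/\Phi(G)\cong\mz_2^d$.
\end{enumerate}
\end{prop}

The next fact is a special case of Lucchini's theorem~\cite[Theorem 2.20]{Isaacs}, and has a direct proof.

\begin{prop}\label{core}
Let $G$ be a finite $2$-group, $y\in G$ and $m\geq 1$. If $|G:\gen{y}|\leq 2^m$, then $\gen{y^{2^{m-1}}}\unlhd G$.
\end{prop}

\begin{proof}
In the action of $G$ on the cosets of $\gen y$, the element $y$ has a fixed point. Its cycle lengths are thus powers of $2$ smaller than $2^m$, so $y^{2^{m-1}}$ lies in the kernel. The kernel is contained in $\gen y$, hence is cyclic, and so all its subgroups are normal in $G$.
\end{proof}

\section{Proof of Theorem~\ref{exist}}\label{secexist}

Take dihedral groups $\gen{\sigma_0,\sigma_1}$, $\gen{\tau_1,\tau_2}$ and $\gen{\lambda,\mu}$ of orders $2^{s+1}$, $2^{t+1}$ and $2^n$, where all six generators are involutions.

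Inside $\gen{\sigma_0,\sigma_1}\times\gen{\tau_1,\tau_2}$, the triple
\[
(\sigma_0,1),\quad(\sigma_1,\tau_1),\quad(1,\tau_2)
\]
generates an sggi $T$ of type $\{2^s,2^t\}$. The direct product maps onto $\mz_2^4$, so $T$ is a proper subgroup of it. Hence $|T|\leq 2^{s+t+1}\leq 2^n$ and $(\sigma_1,1)\notin T$. The intersection in Proposition~\ref{test}(1) lies in $T\cap(\gen{\sigma_1}\times\gen{\tau_1})=\gen{(\sigma_1,\tau_1)}$, and so $T$ is a string C-group.

Inside the wreath product $\gen{\lambda,\mu}\wr\mz_2$, with $w$ the involution exchanging the two coordinates, the triple
\[
(\lambda,1),\quad w,\quad (1,\mu)
\]
generates an sggi $P$ of type $\{4,4\}$. It contains $(\lambda,1)$ and $(\mu,1)$, so $|P|\geq 2^n$.

Let $X\leq T\times P$ be generated by the three pairs of corresponding generators. Then $X$ is a $2$-group of order at least $2^n$, and it is an sggi of type $\{2^s,2^t\}$ because $s,t\geq 2$. Applying Proposition~\ref{basic}(1) to the kernel of the projection onto $T$, we factor this projection as
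\[
X\longrightarrow G\longrightarrow T,\qquad\text{where } G=X/N \text{ has order } 2^n.
\]
Since $X$ and $T$ are both sggi's of type $\{2^s,2^t\}$, so is $G$. In particular $\gen{\rho_0,\rho_1}$ has order $2^{s+1}$ in both $G$ and $T$, and $G$ is a string C-group by Proposition~\ref{test}(2).\qed

\section{Proof of Theorem~\ref{main}}

Fix $k\in\{3,4,5\}$ and put $q=2^{n-k}$, so that $q\geq 32$. We write $a,b,c$ for $\rho_0,\rho_1,\rho_2$. In any group whose generators $a,b,c$ satisfy the relators $C(n-k)$, set
\[
y=bc,\qquad \zeta=y^{q/2},\qquad e=(ab)^2,\qquad a_i=a^{y^i},\qquad e_i=e^{y^i}\qquad(i\in\mz).
\]
As $c$ centralizes $a$ and inverts $y$, and $b=yc$, we have
\begin{equation}\label{action}
a_i^{\,c}=a_{-i},\qquad a_i^{\,b}=a_{-1-i}.
\end{equation}
Thus $e=a_0a_{-1}$, and $e^2=1$ says that \emph{$a_i$ commutes with $a_{i+1}$ for every $i$}. It follows that $e_i=a_{i-1}a_i$ and
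\begin{equation}\label{dict}
\begin{aligned}
&[e,c]=[e,y]=e_0e_1=a_{-1}a_1, &\qquad &[a,y^2]=a_0a_2,\\
&[e,y^2]=e_0e_2=a_{-1}a_0a_1a_2, & &[a,y^4]=a_0a_4.
\end{aligned}
\end{equation}
Conjugation by $y$ shifts the subscripts and fixes $\zeta$. So the remaining relations of $G_1,\dots,G_8$ take the following form, with $\alpha,\beta\in\{0,1\}$, and each of them holds for all $i$ as soon as it holds for one:
\begin{align*}
&a_ia_{i+2}=\zeta^\alpha &&\text{for } G_1,G_2; \tag{$R_3$}\\
&a_ia_{i+1}a_{i+2}a_{i+3}=\zeta^\alpha &&\text{for } G_3,G_4; \tag{$R_4$}\\
&a_ia_{i+4}=\zeta^\alpha,\quad (a_ia_{i+2})^2=\zeta^\beta &&\text{for } G_5,\dots,G_8. \tag{$R_5$}
\end{align*}
Every choice of $\alpha$, and of $\beta$ when $k=5$, corresponds to exactly one of the groups listed.

Each direction of the theorem uses one lemma.

\begin{lem}\label{B}
Let $B$ be the group with generators $\xi$ and $x_i$ $(i\in\mz)$, defined by the relations $\xi^2=x_i^2=[\xi,x_i]=[x_i,x_{i+1}]=1$ together with $(R_k)$ for all $i$, written with $x_i,\xi$ in place of $a_i,\zeta$. Then $|B|=2^k$, and $B/\gen\xi$ is elementary abelian with any $k-1$ consecutive $x_i$ as a basis.
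\end{lem}

\begin{proof}
By $(R_k)$, any $k-1$ consecutive $x_i$ generate $B/\gen\xi$. If $k\leq 4$, then $x_i$ commutes with the generating set $\{x_{i-1},x_i,x_{i+1}\}$ of this quotient. If $k=5$, then modulo $\gen\xi$ it commutes with the generating set $\{x_{i-1},x_i,x_{i+1},x_{i+2}\}$. So $B/\gen\xi$ is elementary abelian of order at most $2^{k-1}$.

It remains to exhibit a quotient of $B$ of order $2^k$. If $k=5$ and $\beta=1$, take the central product of two dihedral groups $\gen{x_0,x_2}$ and $\gen{x_1,x_3}$ of order $8$, with the $x_i$ involutions and with common centre $\gen\xi$. Otherwise take the elementary abelian group with basis $\xi,x_0,\dots,x_{k-2}$. Define the other $x_i$ recursively, in both directions, by the first equation of $(R_k)$. In the elementary abelian group all the relations are then immediate. In the central product they hold because $x_{i+4}=x_i\xi^\alpha$, and a factor $\xi$ changes neither squares nor commutators.
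\end{proof}

\begin{lem}\label{key}
Let $G=\gen{a,b,c}$ be a string C-group of order $2^n$ and type $\{4,q\}$. Put $Y=\gen y$, $Z=\gen\zeta$ and $H=\gen{y,e}$. Then
\begin{enumerate}
\item[(1)] $|H:Y|=2^{k-2}$, and $Z$ is central in $G$;
\item[(2)] if $g,h\in H$ satisfy $g^2=h^2$ and $gh^{-1}\in Y$, then $gh^{-1}\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $y^a=ey$, we have $H=\gen{y,y^a}$. These two generators are exchanged by $a$ and inverted by $c$, and $G=\gen{y,a,c}$. So $H\unlhd G$ and $|G:H|\leq|\gen{a,c}|=4$. On the other hand, $\{a,b,c\}$ is a minimal generating set, so $G/\Phi(G)\cong\mz_2^3$, and the image of $H$ in this quotient is generated by the image of $y$. Hence $|G:H|=4$ and $|H:Y|=2^{k-2}$.

Now $|H\gen a:Y|\leq 16$, so $a$ normalizes $\gen{y^8}$ by Proposition~\ref{core}. Thus $\gen{y^8}\unlhd G$, and its unique involution $\zeta$ is central in $G$. This proves (1). Moreover, $y^8$ lies in $\gen y\cap\gen{y^a}$ and is therefore central in $H$. As $q\geq 32$, the element $y^{q/4}$ of order $4$ is central in $H$ too.

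For (2), put $\eta=gh^{-1}$. From $(\eta h)^2=h^2$ we get $\eta^h=\eta^{-1}$. So $h$ inverts every element of $\gen\eta$, and $y^{q/4}\notin\gen\eta$. Since $Y$ is a cyclic $2$-group, $\eta\in Z$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}: sufficiency.}
Let $G$ be one of $G_1,\dots,G_8$, and let $B$ be the group of Lemma~\ref{B} with the same parameters. We show that $G$ is a string C-group of order $2^n$ and type $\{4,q\}$.

First, $a$ commutes with $y^8$. If $k=3$ or $5$, then $a^{y^{k-1}}=a\zeta^\alpha$, and conjugating once more gives $a^{y^{2k-2}}=a$. If $k=4$, then $\zeta^\alpha a_4=a_0a_1a_2a_3a_4=a_0\zeta^\alpha$, so $a$ commutes with $y^4\zeta^\alpha$ and with its square $y^8$. Consequently $\zeta$ is central in $G$, and $A=\gen{\zeta,\ a_i: i\in\mz}$ is a quotient of $B$. By~\eqref{action}, $A\unlhd G$. The group $G/A$ is generated by the images of $b$ and $c$, and $(bc)^{q/2}\in A$, so $|G/A|\leq q$. Hence $|G|\leq 2^kq=2^n$.

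Next we construct a quotient of $G$ of this order. Let $D=\gen{b,c}$ now denote a dihedral group of order $2q$, with $y$ and $\zeta$ as before. Reflecting the subscripts preserves the defining relations of $B$, up to inverting both sides. So
\[
x_i^{\,c}=x_{-i},\qquad x_i^{\,b}=x_{-1-i},\qquad \xi^b=\xi^c=\xi
\]
define automorphisms of $B$ whose squares are trivial, and $x_i^{\,y}=x_{i+1}$. In $B$, the relations $(R_k)$ give $x_{i+4}=x_i$ if $k\leq 4$ and $x_{i+4}=x_i\xi^\alpha$ if $k=5$. Thus $y^8$ acts trivially, and we have an action of $D$ on $B$ in which $\zeta$ acts trivially. Then $\xi\zeta$ is a central involution of $B\rtimes D$, and
\[
\widehat G=(B\rtimes D)/\gen{\xi\zeta}
\]
has order $2^kq=2^n$. Both $B$ and $D$ embed in $\widehat G$, where they meet in $\gen\xi=\gen\zeta$. With $a=x_0$ we have $a_i=x_i$, so $a,b,c$ generate $\widehat G$ and satisfy the relations of $G$. Therefore $G\cong\widehat G$.

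Finally, $V=\gen{x_{-1},x_0}$ is a Klein four-group not containing $\xi$, by Lemma~\ref{B}. Hence $(ab)^2=x_0x_{-1}\neq 1$, and the type is $\{4,q\}$. Also $V\cap D=1$ and $\gen{a,b}=V\gen b$, so $\gen{a,b}\cap D=\gen b$. By Proposition~\ref{test}(1), $G$ is a string C-group.\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}: necessity.}
Let $G$ be a string C-group of order $2^n$ and type $\{4,q\}$, and keep the notation of Lemma~\ref{key}. It is enough to show that $(R_k)$ holds for some choice of parameters. Indeed, $G$ is then a quotient of the corresponding $G_j$, which also has order $2^n$.

\medskip
\noindent{\bf Case 1:} $k=3$ or $4$.

If $k=3$, then $|H:Y|=2$, so $e_0e_1=[e,y]\in Y$. If $k=4$, then $|H:Y|=4$, so $\gen{y^2}\unlhd H$ by Proposition~\ref{core}, and $e_0e_2=[e,y^2]\in Y$. The $e_i$ are involutions of $H$, so in either case Lemma~\ref{key}(2) places the product in $Z$. By~\eqref{dict}, this is $(R_k)$.

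\medskip
\noindent{\bf Case 2:} $k=5$.

Put $u=e_0e_1=a_{-1}a_1$. We must show that $u^2\in Z$ and $a_{-1}a_3\in Z$. Let $M$ be a maximal subgroup of $H$ containing $Y$, so that $|H:M|=2$ and $|M:Y|=4$. Since $H=\gen{y,e}$, every $H$-conjugate of $e$ lies in $H\setminus M$, which is a union of four right cosets of $Y$. By Lemma~\ref{key}(2), two conjugates in the same coset are equal modulo $Z$. Thus \emph{$e$ has at most four $H$-conjugates modulo $Z$}.

Suppose that $u^2\notin Z$. Then $u$ has order at least $4$ modulo $Z$, so the four conjugates
\[
e_1^{\,e_0}=e_0u^{-1},\qquad e_0,\qquad e_1=e_0u,\qquad e_0^{\,e_1}=e_0u^2
\]
are distinct modulo $Z$, and $e_2$ is congruent to one of them. Hence
\[
a_2=a_1e_2\in\gen{a_{-1},a_0,a_1}Z.
\]
This subgroup is centralized by $a_0$, so $(u^y)^2=(a_0a_2)^2=1$, a contradiction. Therefore $u^2\in Z$.

Now $u\in M$, as it is a product of two elements of $H\setminus M$, and $\gen{y^2}\unlhd M$ by Proposition~\ref{core}. So $v=u^{y^2}=a_1a_3$ satisfies $vu^{-1}\in Y$. Also $v^2=u^2$, because $u^2$ is central. By Lemma~\ref{key}(2), $v\in Zu$, and so $a_{-1}a_3=uv\in Zu^2=Z$. This proves $(R_5)$.\qed

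\end{document}
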